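\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ba}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\cc}{\mathsf{c}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Every slope and every root of unity occurs\\ on the canonical component of a hyperbolic knot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that any finite collection of slopes and roots of unity occurs at ideal points of the canonical component of the $\SL(2,\C)$ character variety of a single hyperbolic knot in $S^3$. In particular, Chesebro's question of whether all roots of unity appear on canonical components has a positive answer.
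\end{abstract}

\section{Introduction}

Culler and Shalen \cite{CS} attach essential surfaces in a 3-manifold to the ideal points of a curve of $\SL(2,\C)$ characters. When the boundary is a torus and some peripheral trace has a pole, the ideal point picks out a slope. Cooper, Culler, Gillet, Long, and Shalen \cite{CCGLS} proved that the limiting eigenvalue along this slope is a root of unity, and asked whether it can differ from $\pm1$. Dunfield \cite{D} found examples of orders 4 and 6, Kuppum and Zhang \cite{KZ} found an infinite family of order 4, and Cooper and Long mention an example of order 11 (see \cite{Ch}). Chesebro \cite{Ch} then realized every root of unity in one-cusped hyperbolic manifolds. His curves are pulled back from non-hyperbolic manifolds, so they contain no faithful character. He left open whether all roots of unity occur on a \emph{canonical} component, that is, one containing the character of a discrete faithful representation \cite[Sec.~7]{Ch}. I will show that they do. Moreover, the manifold can be a knot complement in $S^3$, and the slope can be prescribed.

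\begin{theorem}\label{main}
Let $R\subset\Q\cup\{\infty\}$ be finite and let $d\ge1$. There are infinitely many hyperbolic knots in $S^3$ with the following property. For every canonical component $X_0$ of the character variety, every $r\in R$, and every $\xi$ with $\xi^d=1$, some ideal point of $X_0$ has slope $r$ and root of unity $\xi$.
\end{theorem}

So, for canonical components of knots in $S^3$, the theorem of \cite{CCGLS} is the only general restriction on which pairs $(r,\xi)$ occur. That every rational number is a boundary slope of some knot goes back to Hatcher and Oertel \cite{HO}.

The difficulty is to tell which component a given ideal point lies on. I will get around it by starting with a link that has many unknotted components, for which the relevant characters visibly form one irreducible family. Section~\ref{background} fixes notation. In Section~\ref{twisting}, I show that degenerations of a canonical component survive twisting along the unknotted components. The links and their representations are described in Section~\ref{links}. Their degenerations are constructed in Section~\ref{finite} for finite slopes and in Section~\ref{meridian} for the meridian. Section~\ref{knots} completes the proof. A remark there shows that for the meridian the knots can be taken to be alternating.

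\section{Background}\label{background}

For a link $L\subset S^3$, let $X(L)$ be the $\SL(2,\C)$ character variety of its exterior \cite{CS}. Suppose $L$ is a knot, with meridian $\mathfrak m$ and preferred longitude $\mathfrak l$, and let $p,q$ be coprime. An ideal point of a curve in $X(L)$ has \emph{slope $p/q$ and root of unity $\xi$} if some peripheral trace has a pole there while the trace of $\mathfrak m^p\mathfrak l^q$ takes the value $\xi+\xi^{-1}$. We may assume that $R=-R$, so the orientation of $\mathfrak l$ will not matter.

I need two standard parts of Thurston's theory of hyperbolic Dehn surgery (see \cite[Chap.~5]{T}, \cite{NZ}, and \cite[App.~B]{BP}). Let $L$ be a hyperbolic link.

\begin{itemize}
\item[(T1)] The characters of the finitely many $\SL(2,\C)$ lifts of the two holonomy representations are smooth points of $X(L)$. The components through them, the canonical components, have dimension equal to the number of cusps. If one chooses a non-trivial peripheral element in each cusp, their traces are algebraically independent on each canonical component.
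\item[(T2)] All but finitely many Dehn fillings of a given cusp are hyperbolic. As the slope leaves every finite set, the holonomy characters of the filling converge to those of $L$, and the core of the filling is a closed geodesic whose length tends to $0$.
\end{itemize}

Degenerations will be written as Puiseux series in a variable $s$. A \emph{unit} is a series of order $0$, and $x\to c$ means that $x-c$ has positive order. I write $x\sim y$ if $x/y\to1$, $x\ll y$ if $x/y\to0$, and $x\asymp y$ if $x/y$ is a unit.

\begin{lemma}\label{lift}
Let $F_1,\dots,F_e$ be rational functions of $(s,x_1,\dots,x_e)$ over an algebraically closed field of characteristic $0$, regular at $(0,x^0)$. If $x^0$ is an isolated solution of $F(0,x)=0$, then $F(s,x)=0$ has a solution in Puiseux series with $x\to x^0$.
\end{lemma}

\begin{proof}
The zero set of $e$ functions of $e+1$ variables contains a curve through $(0,x^0)$. By hypothesis $s$ is not constant on this curve. Parameterize one of its branches.
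\end{proof}

To apply the lemma, I will prescribe the order of each unknown, so that it is a power of $s$ times a new unknown with non-zero limit. (For fractional orders, first replace $s$ by a root.) After dividing each equation by a suitable power of $s$, setting $s=0$ gives the \emph{reduced} equations in the new unknowns. I record these with the sign $\sim$.

\section{Twisting method}\label{twisting}

Let $L=K\cup J_1\cup\dots\cup J_n$ be a hyperbolic link in $S^3$. Assume that the $J_i$, which I call \emph{rings}, bound disjoint disks and have linking number $0$ with $K$. Surgery of slope $1/N$ on $J_n$ twists $K$ along a disk. It gives a link $L_N\subset S^3$ with $n-1$ rings, and it does not change the meridians or preferred longitudes of the remaining components.

Let $\nu_1,\nu_2,\dots$ be indeterminates, and let $\Omega_n$ be the algebraic closure of $\C(\nu_1,\dots,\nu_n)$. Say that a character has \emph{eigenvalues} $(m,l)$ on a cusp if its value on $\mathfrak m^a\mathfrak l^b$ is $m^al^b+m^{-a}l^{-b}$ for all $a,b$. A \emph{degeneration of type $(p/q,\xi)$} is a point of $X(L)$ whose coordinates are Puiseux series over $\Omega_n$, such that:
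\begin{itemize}
\item[(a)] it has eigenvalues $(z_i,\nu_i)$ on $J_i$, where $z_i$ is a unit;
\item[(b)] it has eigenvalues $(m,l)$ on $K$, which are not both units, and $m^pl^q\to\xi$.
\end{itemize}
When $n=0$, a degeneration on a canonical component determines an ideal point of that component with slope $p/q$ and root of unity $\xi$.

\begin{proposition}\label{persist}
Suppose $n\ge1$ and every canonical component of $L$ has a degeneration of type $(p/q,\xi)$. Then the same is true of $L_N$ for all but finitely many $N$.
\end{proposition}

The proof rests on the following lemma. It was suggested by Zannier's theorem on the irreducibility of preimages of subtori \cite{Z}, which is not needed here.

\begin{lemma}\label{meet}
Let $\Sigma$ be a smooth irreducible complex algebraic surface, and let $z,\nu\colon\Sigma\to\C^*$ be regular functions. Let $\Delta\subset\Sigma$ be a closed irreducible curve on which $\nu$ is not constant. Suppose that, for $N$ in an infinite set of integers, the $\Gamma_N\subset\Sigma$ are distinct closed irreducible curves with $z\nu^N=1$ on $\Gamma_N$. Then some $\Gamma_N$ meets $\Delta$.
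\end{lemma}

\begin{proof}
The map $\nu$ factors as a map with irreducible general fiber from $\Sigma$ to a curve, followed by a finite map. The curve $\Delta$ dominates the intermediate curve. Together with generic smoothness, this shows that for all but finitely many $c$, the form $d\nu$ has no zero on $\nu^{-1}(c)$ and every component of $\nu^{-1}(c)$ meets $\Delta$. Call such $c$ good.

Suppose first that $F(\nu,z)=0$ for an irreducible polynomial $F$. For large $|N|$ the Laurent polynomial $F(\nu,\nu^{-N})$ is non-zero, so $\Gamma_N$ is a component of a fiber of $\nu$. Since the $\Gamma_N$ are distinct, all but finitely many of these fibers are good, and we are done.

Otherwise, $\pi=(\nu,z)$ is a finite covering map over a dense Zariski open set $U\subset(\C^*)^2$. The unit torus is Zariski dense, so we can pick $(c,c')\in U$ with $|c|=|c'|=1$ and $c$ good. All but finitely many $\Gamma_N$ meet $\pi^{-1}(U)$, and each of these maps onto the irreducible curve $U\cap\{z\nu^N=1\}$. Choose $N$th roots $c_N$ of $1/c'$ converging to $c$, and points of $\Gamma_N$ over $(c_N,c')$. After passing to a subsequence, these points converge to a point on some component $\Phi$ of $\nu^{-1}(c)$.

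Around any point of $\Phi$, take a small bidisk with coordinates $(a,b)$ in which $\nu=ce^a$ and $z=e^{\varphi(a,b)}$, with $\varphi$ bounded. In the bidisk, $\{z\nu^N=1\}$ is a discrete union of level sets of $a+\varphi(a,b)/N$. Suppose that points $x_N\in\Gamma_N$ converge to a point of $\Phi$ inside the bidisk. By Rouch\'e's theorem, for large $|N|$ the level set through $x_N$ is a graph $a=g_N(b)$ over the whole $b$-disk, and $g_N$ tends to $0$ uniformly. The curve $\Gamma_N$ contains an open part of this graph, and hence all of it.

Thus the set of points of $\Phi$ which are limits of sequences $x_N\in\Gamma_N$ is open, closed, and non-empty, so it is all of $\Phi$. Now center the bidisk at a point of $\Phi\cap\Delta$, and let $\psi$ be a local equation for $\Delta$. The function $\psi(0,b)$ has an isolated zero. By Hurwitz's theorem, $\psi(g_N(b),b)$ has a zero for large $|N|$.
\end{proof}

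\begin{proof}[Proof of Proposition~\ref{persist}]
Suppose that for infinitely many $N$ the link $L_N$ is hyperbolic and has a canonical component $X_N\subset X(L)$ with no such degeneration. By (T1) and (T2), we may assume that all the $X_N$ lie in one canonical component $X_0$ of $L$. We may also assume that they are distinct. Indeed, if $X_N=X_{N'}$ with $N\neq N'$, then the holonomy of $L_N$ kills a power of the longitude of $J_n$, which is the core geodesic.

Work over $\Omega=\Omega_{n-1}$. Let $W\subset X_0$ and $W_N\subset X_N$ be the loci where the longitude of $J_i$ has trace $\nu_i+\nu_i^{-1}$ for all $i<n$. By (T1), these are geometric generic fibers of dominant maps to $\C^{n-1}$. So $W$ is a union of surfaces which are permuted transitively by the Galois group of $\Omega$ over the function field of $\C^{n-1}$, and $W_N$ is a non-empty invariant union of curves. Hence each component of $W$ contains a curve of $W_N$. Such a curve is dense in $X_N$ over $\C$, so different $N$ give different curves.

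Take a degeneration on $X_0$, and let $F$ be the field generated over $\Omega$ by its coordinates and eigenvalues. The order of series is a non-trivial discrete valuation on $F$ which is trivial on $\Omega(\nu_n)$. The degeneration is a point of $W$, so $F$ has transcendence degree exactly $2$ over $\Omega$, and the valuation is divisorial. That is, $F$ is the function field of a smooth surface $\Sigma$ over $\Omega$, and the valuation is a multiple of the order of vanishing along a curve $\Delta\subset\Sigma$. Delete from $\Sigma$ all other zeros and poles of the eigenvalues, and all other poles of the coordinates. Then the $z_i$, $\nu_n$, and $m^pl^q$ are regular and nowhere zero on $\Sigma$. On $\Delta$, the function $\nu_n$ is not constant and $m^pl^q=\xi$.

The coordinates give a dominant map from $\Sigma\setminus\Delta$ to a component of $W$. Its image contains a dense open set. So for all but finitely many of our $N$, there are distinct closed irreducible curves $\Gamma_N\ne\Delta$ in $\Sigma$ such that $\Gamma_N\setminus\Delta$ maps into $W_N$. The filling curve has trace $2$ there, so $z_n\nu_n^N=1$ on $\Gamma_N$. As an abstract field $\Omega$ is isomorphic to $\C$, so by Lemma~\ref{meet} some $\Gamma_N$ meets $\Delta$. Expand all the functions along a branch of $\Gamma_N$ at a point of $\Delta$. The $z_i$ remain units, the orders of $m$ and $l$ are multiplied by a common positive factor, and $m^pl^q\to\xi$. This is a degeneration of type $(p/q,\xi)$ on $X_N$, a contradiction.
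\end{proof}

\section{The links}\label{links}

A \emph{box} is a tangle diagram with two strands entering at the top and two leaving at the bottom. Let $\cc$ be the box with one crossing, where the strand from top left to bottom right passes over. Let $\cc^j$ be the corresponding vertical twist with $|j|$ crossings. The \emph{ring box} is $\cc$ together with a ring encircling its two right-hand ends. One of these ends points in and the other out, so the ring has linking number $0$ with the strands. A \emph{column of type $(k,j)$} is a vertical stack of $k$ ring boxes above $\cc^j$.

Fix an even $B\ge4$. Take one column of type $(3,1)$, called \emph{special}, and $B-1$ columns of types $(2,j)$ with $j$ odd. Arrange them side by side in a cycle. Between each column and the next, join the bottom right end of the first to the top left end of the second. Also join the bottom left end of the second to the top right end of the first. These two arcs cross once. Let the former pass over in half of the $B$ connecting crossings, and the latter in the other half. Call the resulting link $L$.

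In a column with $k+j$ odd, the strands exchange sides, while in the special column they do not. So a strand leaving the special column at bottom left runs once around the cycle leftwards, passes through the special column again, and runs once around rightwards. Hence $L$ consists of a single knot $K$ together with the rings.

I use the Wirtinger presentation, and identify elements with their images under a representation. Let $t=m+m^{-1}$ be the trace of a meridian of $K$, and put $M=m^2$. For a box, let $P,Q$ be the meridians at top left and top right, and $P',Q'$ those at bottom left and bottom right. Put
\[
E=PQ=P'Q',\qquad G=P'^{-1}P=Q'Q^{-1}.
\]
All boxes in a column have the same $E$, and all columns have the same $G$. The remaining relations are as follows.
\begin{itemize}
\item In $\cc$, we have $Q'=P$.
\item In a ring box, the ring has longitude $G$ and a meridian $g$, with $gG=Gg$ and $Q'=gPg^{-1}$.
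\item At a connecting crossing, the top left meridian $P_+$ of the next column is $Q'$ or $QG=G^{-1}Q'G$, according to which arc passes over.
\end{itemize}
Call a representation \emph{regular} if $\tr E$ and $\tr G$ avoid $2$, $-2$, and $t^2-2$, for every column and every ring box.

For a matrix $A$ whose trace avoids these values, set
\[
\mathcal C(A)=\{Y\in\SL(2) : \tr Y=\tr YA^{-1}=t\}.
\]
If $A=\mathrm{diag}(\lambda,\lambda^{-1})$, then $Y\in\mathcal C(A)$ has diagonal entries $t\lambda/(1+\lambda)$ and $t/(1+\lambda)$. Its other two entries have a fixed non-zero product. So $\mathcal C(A)$ is a copy of $\C^*$ on which the centralizer of $A$ acts transitively with stabilizer $\pm I$. Write $\br xy=\det(x,y)$. If $f$ is an eigenvector of $A$, then $Y\in\mathcal C(A)$ is determined by the non-zero number $\br f{Yf}$. In any box, $P,P'\in\mathcal C(E)$ and $P,Q'\in\mathcal C(G)$.

Now I introduce coordinates of Fenchel--Nielsen type. Suppose $M\ne-1$ and $E=\mathrm{diag}(\lambda,\lambda^{-1})$, and put
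\[
\alpha=\frac{M\lambda-1}{M+1},\quad \beta=\frac{M-\lambda}{M+1},\quad
\ba=\frac\alpha\lambda,\quad \bb=\frac\beta\lambda,\quad \delta=\frac{\alpha\beta}\lambda .
\]
Then $1+\alpha=\lambda+\beta$ and $\lambda(1-\delta)=(1+\alpha)(1-\beta)=(1+\lambda)^2/t^2$. The elements of $\mathcal C(E)$ are
\[
P(y)=\frac t{1+\lambda}\begin{pmatrix}\lambda&\beta/y\\ \alpha y&1\end{pmatrix}.
\]
Here $P(y)$ has $m$-eigenvector $(1,y)$, and $P(y)P(-\lambda y)=E$. Define
\begin{gather*}
S(u)=\frac{(1+u)(1+\delta u)}{(1-\delta)u},\qquad
\zeta(u)=-\frac{\delta u(1+u)}{1+\delta u},\\
Z(u)=\frac1\lambda\cdot\frac{(1-\alpha u)(1+\beta u)}{(1+\ba u)(1-\bb u)},\qquad
h(u)=\frac\beta\alpha\cdot\frac{(1-\alpha u)(1+\ba u)}{(1+\beta u)(1-\bb u)}.
\end{gather*}
Expanding gives
\begin{gather}
S-M=\frac{(1-\alpha u)(1-\bb u)}{(1-\delta)u},\qquad
S-M^{-1}=\frac{(1+\ba u)(1+\beta u)}{(1-\delta)u},\label{factor}\\
S+S^{-1}-2=-\frac\delta{1-\delta}\,(\zeta+\zeta^{-1}-2).\label{sine}
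\end{gather}

Our unknowns are $m$ and $\sigma$, and, for each column of type $(k,j)$, its own $\lambda,u,u_1,\dots,u_k$. Within a column, I write $\nu_1,\dots,\nu_k$ for the indeterminates of its rings. The \emph{column equations} are
\begin{equation}\label{column}
S(u_i)=\nu_i,\qquad S(u)=\sigma,\qquad \zeta(u)=(-\lambda)^{-j}\prod_{i=1}^k\zeta(u_i),
\end{equation}
and the \emph{closing equation} is
\begin{equation}\label{closing}
\prod_{\text{columns}}Z(u)=1 .
\end{equation}
A solution is \emph{regular} if $M\neq0,-1$ and none of $\lambda,\sigma,\nu_i$ lies in $\{0,\pm1,M^{\pm1}\}$.

\begin{lemma}\label{rep}
A regular solution over an algebraically closed field gives a regular representation of the group of $L$. Its eigenvalues on the rings are $(z_i,\nu_i)$, where $z_i^2=-\nu_iZ(u_i)$. Its eigenvalues on $K$ are $(m,l)$, where
\[
l=\prod_{\text{columns}}\ell,\qquad \ell=(-M)^{-j}\,\frac{h(u_1)\cdots h(u_k)}{h(u)} .
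\]
\end{lemma}

\begin{proof}
First consider a box with $P=P(1)$, $Q=P(-\lambda)$, $P'=P(\zeta)$, and $Q'=P(-\lambda\zeta)$, where $\zeta=\zeta(u)$. Put $f=(1,\alpha u)$. Multiplying out gives $Pf=S(u)P'f$, so $Gf=S(u)f$. It also gives
\[
\br f{Pf}=\frac{t\alpha}{1+\lambda}(1-\alpha u)(1+\beta u),\qquad
\br f{Qf}=-\frac{t\alpha\lambda}{1+\lambda}(1+\ba u)(1-\bb u).
\]
Hence
\begin{equation}\label{Zmeaning}
\br f{Pf}/\br f{Qf}=-Z(u),\qquad \br f{Q'f}=\br f{Qf}/S(u).
\end{equation}
Let $v,w,v',w'$ be $m$-eigenvectors of $P,Q,P',Q'$, and put
\[
V=\frac{\br{v'}{w'}}{\br vw},\qquad H=\frac{\br{v'}f\br{w'}f}{\br vf\br wf}.
\]
For the eigenvectors with first coordinate $1$, we have $V=\zeta$ and
\begin{align*}
\br vf&=-(1-\alpha u), & \br{v'}f&=\frac{\ba(1+\alpha)u(1+\beta u)}{1+\delta u},\\
\br wf&=\lambda(1+\ba u), & \br{w'}f&=\frac{\alpha(1-\beta)u(1-\bb u)}{1+\delta u}.
\end{align*}
These are non-zero by (\ref{factor}), and they give
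\begin{equation}\label{VH}
V=S(u)\,h(u)\,H .
\end{equation}
Both (\ref{Zmeaning}) and (\ref{VH}) are unaffected by rescaling the vectors or conjugating the box.

Now take a regular solution. In each column, put the pair $(P(y),P(-\lambda y))$ at each level, starting with $y=1$ at the top. Multiply $y$ by $\zeta(u_i)$ across the $i$th ring box, and by $(-\lambda)^{-1}$ across each $\cc$. By (\ref{column}), the $i$th ring box is conjugate to the box above with parameter $u_i$, and the whole column is that box with parameter $u$. In a ring box both $P$ and $Q'$ lie in $\mathcal C(G)$, so $g$ exists. If $gf=z_if$, then $z_i^2=\br f{Pf}/\br f{Q'f}=-\nu_iZ(u_i)$ by (\ref{Zmeaning}).

Conjugate the columns so that they share one $G$, with $\sigma$-eigenvector $f$. The relation at a connecting crossing is then equivalent to $\br f{P_+f}=\sigma^{\mp1}\br f{Qf}$, and each sign occurs $B/2$ times. Conjugating a column by the centralizer of $G$ multiplies both $\br f{Pf}$ and $\br f{Qf}$ by an arbitrary common factor. As $B$ is even, (\ref{closing}) and (\ref{Zmeaning}) show that all the connecting relations can be satisfied.

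To find $l$, carry an $m$-eigenvector once around $K$. When passing under an arc of $K$ conjugates the meridian by $Y^{\pm1}$, multiply the vector by $(Y/m)^{\pm1}$. When passing under a ring, multiply it by $g^{\pm1}$. The factors of $m$ correct for the writhe, so the vector returns multiplied by $l$.

In $\cc$ we have $w'=v$ and $v'=m^{-1}Pw$, so $V=-1/M$. Likewise $V=-M$ in $\cc^{-1}$. In a ring box, $w'=gv$ and $v'=m^{-1}Pg^{-1}w=Gg^{-1}w$. So $H=1/\nu_i$, and $V=h(u_i)$ by (\ref{VH}). Since $V$ is multiplicative under stacking, (\ref{VH}) gives $H=\ell/\sigma$ for a whole column. At a connecting crossing, one vector is unchanged and the other is multiplied by $G^{-1}$. This multiplies the product of their pairings with $f$ by $\sigma$. The product of all these ratios, over the columns and the connecting crossings, telescopes to $l$.
\end{proof}

Replacing $(\lambda,j)$ by $(\lambda^{-1},-j)$ exchanges $\alpha\leftrightarrow\bb$ and $\beta\leftrightarrow\ba$, and fixes $\delta$. So it preserves (\ref{column}) and inverts $Z$, $h$, and $\ell$. Thus any way of solving the equations of a column of type $(k,-j)$ has a \emph{mirror}, which solves those of type $(k,j)$ with $Z$ and $\ell$ inverted.

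By Lemma~\ref{rep}, a regular solution in Puiseux series gives a degeneration of type $(p/q,\xi)$ provided that all the $Z(u_i)$ are units and condition (b) holds. The next two sections construct such solutions. They make no use of hyperbolicity.

\section{Finite slopes}\label{finite}

For odd $T\ge1$, let $L(T)$ be a link as above with the special column and $T$ columns of each of the types $(2,1)$, $(2,3)$, and $(2,-5)$. Thus $B=3T+1$.

\begin{proposition}\label{finiteprop}
Let $p/q\in\Q$ and $\xi^d=1$. For all large odd $T$, the link $L(T)$ has a regular degeneration of type $(p/q,\xi)$.
\end{proposition}

Throughout this section $\sigma\gg M\gg1$. I use two patterns for a column. They are modeled on two kinds of edgepath in \cite{HO}.

\medskip\noindent\emph{Pattern I.} Suppose that $\sigma\gg M^j$. Use $\beta$ as an unknown in place of $\lambda$, so that
\begin{equation}\label{beta}
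\lambda=M-(M+1)\beta,\qquad \alpha=M-1-M\beta .
\end{equation}
Prescribe $u_i\asymp1$, $u\asymp1/\sigma$, and $\beta^{k-1}\asymp M^j/\sigma$. Then $\lambda\sim\alpha\sim M$ and $\delta\sim\beta\to0$. We have $\zeta(u_i)\sim-\delta u_i(1+u_i)$ and $\zeta(u)\sim-\delta u$, so (\ref{column}) reduces to
\begin{equation}\label{redI}
u_i\sim\frac1{\nu_i-1},\qquad u\sim\frac1\sigma,\qquad
(-\delta)^{k-1}\sigma\prod_iu_i(1+u_i)\sim(-\lambda)^j .
\end{equation}
From the definitions, $Z(u_i)\to-1/\nu_i$, $h(u_i)\sim\zeta(u_i)$, and $h(u)\sim\delta/M$. Therefore
\[
Z(u)\sim1/M,\qquad \ell\sim\zeta(u)/h(u)\sim-M/\sigma .
\]

\noindent\emph{Pattern II.} Suppose that $j\ge3$ is odd and $\sigma\ll M^j$. Prescribe $\lambda^{j-1}\asymp\sigma/M$, so that $1\ll\lambda\ll M$. Then $\alpha\sim\lambda$, $\bb\sim1/\lambda$, $1-\ba\sim1/M$, and $1-\beta\sim1-\delta\sim\lambda/M$. Put $u_i=x_i-1$, and prescribe $x_i^2\asymp\lambda/M$ and $u\asymp\lambda^{-j}$. Each of $1+\delta u_i$, $1+\beta u_i$, and $1+\ba u_i$ is then $\sim x_i$. So $\zeta(u_i)$, $Z(u_i)$, and $h(u_i)$ all tend to $1$, and (\ref{column}) reduces to
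\[
x_i^2\sim-\nu_i\lambda/M,\qquad u\sim\lambda^{-j},\qquad \lambda^{j-1}\sim\sigma/M .
\]
Since $\alpha u\to0$, we have $h(u)\sim1/\lambda$. Therefore
\[
Z(u)\sim1/\lambda,\qquad \ell\sim-\lambda M^{-j}.
\]

In both patterns the $Z(u_i)$ are units. Given the leading terms of $M$ and $\sigma$, the reduced equations have a finite non-empty set of solutions, and any solution with these orders is regular.

\begin{proof}[Proof of Proposition~\ref{finiteprop}]
Put $\sigma=M\theta^4$, where $1\ll\theta^2\ll M$. The following options are available.
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline
Pattern & $j$ & $Z(u)\sim$ & $\ell\sim$\\ \hline
I & $1$ or $-5$ & $M^{-1}$ & $-\theta^{-4}$\\
mirror of I & $1$ or $3$ & $M$ & $-\theta^{4}$\\
II, with $\lambda\sim\theta^2$ & $3$ & $\theta^{-2}$ & $-\theta^2M^{-3}$\\
mirror of II, with $\lambda^{-1}\sim\theta$ & $-5$ & $\theta$ & $-\theta^{-1}M^{5}$\\ \hline
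\end{tabular}
\end{center}
Use the third row for $n_3$ columns and the fourth for $n_5$ columns. Use the first two rows for the rest, with $b$ more columns in the second row than in the first. Put $A=2n_3-n_5$ and $C=3n_3-5n_5$. Since $B$ is even,
\[
\prod Z(u)\sim M^b\theta^{-A},\qquad l\sim\theta^{A+4b}M^{-C}.
\]
Any positive even values of $n_3,n_5,b$ can be arranged once $T$ is large. Indeed, the remaining columns with $j=3$ or $-5$ contribute $n_5-n_3$ to $b$. The $T+1$ columns with $j=1$ can contribute any even number of absolute value at most $T+1$.

Assume $q>0$, and choose an integer $a\geq 1$ such that $y=14a-p/(2q)$ is positive. Let $D$ be a large multiple of $28qd$, and set
\[
b=Dy,\qquad A=4Db,\qquad C=b+14a .
\]
These are multiples of $14$, and $A\ge C>0$. So they are realized by the positive even integers $n_3=(5A-C)/7$ and $n_5=(3A-2C)/7$.

Now put $m=s^{-2D}$ and $\theta=c/s$, with $c$ unknown. The closing equation reduces to $c^A=1$. Each $A$th root of unity $c_0$ therefore extends to an isolated solution of the whole reduced system. Lemma~\ref{lift} gives a regular solution with $c\to c_0$. For this solution,
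\[
l\sim c_0^{4b}\,s^{4(DC-Db-b)}=c_0^{4b}\,s^{2Dp/q},\qquad\text{so}\qquad m^pl^q\to c_0^{4bq}.
\]
As $A=4bD$, the number $c_0^{4bq}$ can be any $(D/q)$th root of unity. In particular it can be $\xi$. Finally, $m$ is not a unit.
\end{proof}

\section{The meridian}\label{meridian}

\begin{proposition}\label{meridianprop}
Let $L$ be any of the links of Section~\ref{links}. If $\xi^d=1$ and $B\ge2d$, then $L$ has a regular degeneration of type $(\infty,\xi)$. If $\xi^4=1$, no condition on $B$ is needed.
\end{proposition}

\begin{proof}
We need $m\to\xi$, with $l$ not a unit. There are three cases. In each, I use the unknown $\beta$ of (\ref{beta}), or its mirror.

\medskip\noindent\emph{Case 1: $\xi^4\ne1$.} Put $\sigma=1/s$, and let $m\to\xi$ be unknown. In a column, prescribe $u_i\asymp1$, $u\asymp s$, and $\beta^{k-1}\asymp s$. Then $\lambda\to\xi^2$ and $\alpha\to\xi^2-1\neq0$, so $\delta\asymp\beta$. The column equations again reduce to (\ref{redI}). By (\ref{factor}), the four linear factors in $Z$ and $h$ are units, both at $u$ and at each $u_i$. So $Z(u_i)$ is a unit, $Z(u)\sim1/M$, and $\ell\asymp\beta^{k-1}\asymp s$.

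Use this pattern in $B/2+d$ columns and its mirror in the rest. The closing equation reduces to $M^{2d}=1$, of which $m=\xi$ is an isolated solution. Lemma~\ref{lift} gives a solution with $l\asymp s^{2d}$. It is regular because $\xi^2\ne\pm1$ and $\alpha\beta\ne0$.

\medskip\noindent\emph{Case 2: $\xi=\pm1$.} This is where the third ring of the special column is used. Put $M=1+s$, with $m\to\xi$. Let $\sigma\asymp s^{-4}$ be unknown, and prescribe $u_i\asymp1$ and $u\asymp s^4$ in every column. In the special column put $\beta=ys$, so that
\[
\lambda=1+(1-2y)s+O(s^2),\qquad \alpha\sim(1-y)s,\qquad \delta\sim y(1-y)s^2 .
\]
In a column with two rings, prescribe $\beta\asymp s^3$, so that
\[
\lambda=1+s+O(s^3),\qquad \alpha\sim s,\qquad \delta\sim s\beta .
\]
Use this in $B/2+1$ of the columns with two rings, and its mirror in the other $B/2-2$. All the column equations reduce to (\ref{redI}). Since $Z(u)=\lambda^{-1}+O(s^4)$,
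\[
\prod Z(u)=1-(4-2y)s+O(s^2).
\]
So the closing equation, divided by $s$, reduces to $y=2$. The last relation of (\ref{redI}) in the special column then determines the leading coefficient of $\sigma$. In each other column it determines that of $\beta$. So Lemma~\ref{lift} applies. The solution is regular, since $\lambda-1\asymp s$ and $\alpha\beta\neq0$.

All the linear factors in $Z$ and $h$ tend to $1$. Hence $Z(u_i)\to1$ and $\ell\asymp(\beta/\alpha)^{k-1}$. So $\ell$ is a unit in the special column, and $\ell\asymp s^2$ or $s^{-2}$ in the others. This gives $l\asymp s^6$.

\medskip\noindent\emph{Case 3: $\xi=\pm i$.} Here the degeneration is modeled on those along Conway spheres in \cite{PP}. Put $M=s-1$ with $m\to\xi$, and $\sigma=xs-1$ with $x$ unknown. In each column, take $\beta$, $u$, and the $u_i$ to be units, with $\beta$ not tending to $1$ or $2$. At $s=0$ we have $\lambda=-1$, $\alpha=-\ba=\beta-2$, $\bb=-\beta$, and $\delta=\beta(2-\beta)$. By (\ref{factor}), $u=-1/\beta$ is a simple root of $S(u)=-1$. Choose this root. Then $\zeta(u)=(2-\beta)/\beta$, and the other reduced column equations are
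\begin{equation}\label{redIII}
S(u_i)=\nu_i,\qquad \prod_i\zeta(u_i)=\frac{2-\beta}\beta .
\end{equation}

I claim that (\ref{redIII}) has an isolated solution with $\beta\ne0,1,2$. The last equation defines a $k$-dimensional variety in $(\beta,u_1,\dots,u_k)$, and the $\nu_i$ are algebraically independent. So it is enough to show that the $S(u_i)$ are algebraically independent on some component. Write $\zeta(u_i)=e^{2\varphi_i}$ and $\varphi=\sum\varphi_i$. The $\varphi_i$ can be prescribed generically, with $\beta=1-\tanh\varphi$. Then (\ref{sine}) becomes
\[
S(u_i)+S(u_i)^{-1}-2=-4\sinh^2\varphi_i/\sinh^2\varphi .
\]
The Jacobian determinant of the functions $\log(\sinh\varphi_i/\sinh\varphi)$ is
\[
\Bigl(1-\coth\varphi\sum_i\tanh\varphi_i\Bigr)\prod_i\coth\varphi_i .
\]
This is non-zero for positive real $\varphi_i$, since $k\ge2$ and $\tanh$ is strictly subadditive. The claim follows.

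Given $S(u)=\sigma$, we can use (\ref{factor}) to rewrite each factor of the closing equation as
\[
Z(u)=\frac1\lambda\cdot\frac{\sigma-M^{-1}}{\sigma-M}\Bigl(\frac{1-\alpha u}{1+\ba u}\Bigr)^2 .
\]
This expression is regular at $s=0$ for $x\neq1$, with value $(1+x)/(1-x)$. So the reduced closing equation has an isolated solution given by $(1+x)/(1-x)=e^{2\pi i/B}$, and this $x$ is not $0$ or $\pm1$. Lemma~\ref{lift} gives a solution. It is regular because $\lambda+1$, $\sigma+1$, and $\sigma-M^{\pm1}$ all have order $1$, and $\alpha\beta\neq 0$.

By (\ref{factor}), the $Z(u_i)$ and $h(u_i)$ are units, while $1+\beta u\asymp1-\bb u\asymp s$. So $\ell\asymp s^2$ in every column, and $l\asymp s^{2B}$.
\end{proof}

\section{The knots}\label{knots}

It remains to connect these degenerations with the hyperbolic structure. Let $L$ be any of the links of Section~\ref{links}.

\begin{lemma}\label{hyp}
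The link $L$ is hyperbolic.
\end{lemma}

\begin{proof}
I use the theorem of Bonahon and Siebenmann, as proved in \cite[Thm.~1.5]{FG}. It says that a prime arborescent link is hyperbolic unless it bounds a single unknotted band, is a pretzel link $P(a,b,c,-1)$ or its reflection, or has two parallel components.

A ring box is homeomorphic to the sum of the rational tangles $1/2$ and $-1/2$, so $L$ is arborescent. The spheres around the columns and the ring boxes lift to tori in the double branched cover. These cut the cover into twisted interval bundles over the Klein bottle and products of $S^1$ with planar surfaces having at least three boundary circles. Each piece is irreducible with incompressible boundary, so the cover is irreducible. Thus a sphere meeting $L$ in two points has a side whose double branched cover is a ball. By \cite{W}, that side meets $L$ in one unknotted arc. So $L$ is prime.

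The first two exceptions have at most three components, and $L$ has at least ten. All linking numbers in $L$ vanish, so two parallel components would have preferred longitudes with equal traces in every representation. But in the representation from Case 3 above, the traces $\nu_i+\nu_i^{-1}$ and $l+l^{-1}$ are all different.
\end{proof}

\begin{lemma}\label{canonical}
Let $X_0$ be any canonical component of $L$. The character of every regular representation lies on $X_0$, after changing the signs of the meridians of some rings.
\end{lemma}

\begin{proof}
A regular representation is specified by the following choices. First choose $t$ and the common matrix $G$ of the columns. Next choose the top left meridian of each column in $\mathcal C(G)$. By the connecting relations, this determines all four corner meridians of each column, and hence its $E$. Then choose, in each column, the left meridian at each of the $k-1$ levels between ring boxes, in $\mathcal C(E)$. The levels below the last ring box are determined by the bottom corners. Finally, each $g$ is determined up to sign. Subject only to the open conditions of regularity, all such choices satisfy the relations.

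So the regular representations, modulo the signs of the $g$, form a tower of open subsets of $\C^*$-fibrations over an irreducible base. This is an irreducible variety. The regular characters thus form an open subset of $X(L)$ whose irreducible components are permuted transitively by the sign changes. It is therefore enough to show that $X_0$ contains a regular character.

Consider a column or a ring box. In a regular representation, $P$ commutes with neither $Q$ nor $P'$. Regular representations exist by Proposition~\ref{meridianprop}, so the same is true in the group of $L$. A torsion-free Kleinian group with a fixed point at infinity is abelian. Hence the holonomy is irreducible on $\langle P,Q\rangle$ and on $\langle P,P'\rangle$. This says that, at the holonomy, $\tr E$ and $\tr G$ differ from $2$ and $t^2-2$. If one of them equals $-2$ there, then the element is non-trivial and parabolic, hence peripheral. Its trace is then non-constant on $X_0$ by (T1). So the generic point of $X_0$ is regular.
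\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $T$ odd and so large that Propositions~\ref{finiteprop} and~\ref{meridianprop} apply to $L(T)$ for all $r\in R$ and all $d$th roots of unity $\xi$. The link $L(T)$ is hyperbolic by Lemma~\ref{hyp}. Since all linking numbers vanish, changing the sign of the meridian of a ring does not affect $m$, $l$, or the $\nu_i$. So by Lemma~\ref{canonical}, every canonical component of $L(T)$ has a degeneration of each type $(r,\xi)$.

Now remove the rings one at a time by twisting, applying Proposition~\ref{persist} at each step to these finitely many types. We end with a hyperbolic knot in $S^3$, each of whose canonical components has all the required ideal points. At the last step, all but finitely many twistings are allowed. By (T2), the resulting knot complements contain arbitrarily short closed geodesics, so there are infinitely many of them.
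\end{proof}

\noindent{\it Remark 7.1.} If $R=\{\infty\}$, the knots can be taken to be alternating. Proposition~\ref{meridianprop} allows us to use only columns with $j=1$. Twisting turns a ring box into a horizontal row of crossings. Proposition~\ref{persist} allows either direction of twisting, so we can make all of these crossings copies of $\cc$. The connecting crossings cancel in pairs by flypes, and a flype takes $\cc$ to $\cc$. What remains is the closure of a tangle built from $\cc$ by horizontal and vertical sums, which is an alternating diagram. Thus every root of unity occurs on the canonical component of an alternating knot.

\medskip
\noindent{\it Remark 7.2.} The links $L(T)$ are explicit, but the proof gives no bound on the amount of twisting needed. Each twisting number is chosen after the previous ones are fixed. Also, the theorem does not limit which further slopes and roots of unity occur on the same component.

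\end{document}
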